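\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\clMov}{\overline{\operatorname{Mov}}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
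\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title[The relative movable cone conjecture via centralizers]{A short proof of the relative movable cone conjecture for $K$-trivial fibrations in quotients of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faucher proved the weak relative movable cone conjecture, and the finiteness of minimal models, for terminal $K$-trivial fibrations whose very general fibre is a finite quotient of a product of an abelian variety, primitive symplectic varieties and rational surfaces. We give a short proof of this theorem which does not use well-clipped cones. A lemma on centralizers of finite groups shows that the movable cone conjecture passes to every finite quotient of a klt Calabi--Yau pair. The same lemma carries it from the very general fibre to the generic fibre.
\end{abstract}

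\maketitle

\section{Introduction}

The movable cone of a Calabi--Yau variety can be round, or have infinitely many faces. The conjecture of Morrison and Kawamata predicts that it is nevertheless rational polyhedral up to birational symmetries. We consider the version for pairs over a base \cite{Kaw97,Tot10}. Write $\Mov^+(X/S)$ for the convex hull of the rational points of the closed movable cone $\clMov(X/S)$.

\begin{defn}
Let a group $\Gamma$ act linearly on a real vector space and preserve a cone $C$. A cone $\Pi$ is a \emph{weak fundamental domain} for $C$ if $\Gamma\Pi=C$ and every $\gamma\in\Gamma$ satisfies $\gamma\Pi=\Pi$ or $\gamma\Pi\cap\Pi^\circ=\emptyset$. It is a \emph{fundamental domain} if, in addition, $\gamma\Pi=\Pi$ only when $\gamma$ acts as the identity.
\end{defn}

\begin{conj}[(Weak) relative movable cone conjecture]
Let $f\colon(X,\Delta)\to S$ be a $K$-trivial fibration. Then $\Mov^+(X/S)$ has a rational polyhedral (weak) fundamental domain for the group $\PsAut(X/S,\Delta)$ of pseudoautomorphisms over $S$ preserving $\Delta$.
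\end{conj}

When $S$ is a point, this is known for surface pairs \cite{Tot10}, abelian varieties \cite{PS12}, and $\Q$-factorial terminal primitive symplectic varieties with $b_2\ge5$ \cite{LMP24}. Gachet \cite{Gac25} extended it to finite quotients of products of these, the surfaces being smooth and rational, through her theory of well-clipped cones. In the relative setting, the work of Kawamata \cite{Kaw97} on threefolds was followed by that of Li--Zhao \cite{LZ22}, Li \cite{Li23} and H\"oring--Pacienza--Xie \cite{HPX24}. More recently, Li--Zheng \cite{LZh26} constructed true fundamental domains for degenerate effective movable cones, under the hypothesis that the action is of polyhedral type.

Our purpose is to give a short proof of the following theorem, which is due to Faucher.

\begin{thmx}[{\cite[Theorem A]{Fau26}}]\label{thmA}
Let $f\colon(X,\Delta)\to S$ be a $K$-trivial fibration with $(X,\Delta)$ terminal. Suppose that the very general fibre $(X_s,\Delta_s)$ is the quotient of a pair
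\[
(W,\Delta_W)=\Big(A\times\prod_i Y_i\times\prod_j S_j,\ \sum_j p_j^*\Delta_j\Big)
\]
by a finite subgroup $G\subset\Aut(W,\Delta_W)$, where
\begin{enumerate}
\item[(i)] $A$ is an abelian variety;
\item[(ii)] each $Y_i$ is a projective $\Q$-factorial terminal primitive symplectic variety such that $b_2(Y_i)\ge5$, $\Mov^+(Y_i)\subset\Eff(Y_i)$, and every klt pair $(Y_i,D_i)$ has a good minimal model;
\item[(iii)] each $(S_j,\Delta_j)$ is a klt Calabi--Yau pair on a smooth rational surface.
\end{enumerate}
Then the weak relative movable cone conjecture holds for $f$, and $(X,\Delta)$ has finitely many minimal models over $S$ up to isomorphism. If $\clMov(X/S)$ contains no line, then the relative movable cone conjecture holds for $f$.
\end{thmx}

Faucher also assumes that $G$ acts freely in codimension one and that every MMP on the $Y_i$ terminates. We need neither assumption. Theorem \ref{thmA} comes from two general statements in which the geometry of the factors plays no role. The first answers \cite[Question 1.3]{Gac25}, and to our knowledge it is new.

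\begin{thmx}\label{thmB}
If the movable cone conjecture holds for a complex $\Q$-factorial klt Calabi--Yau pair, then it holds for the quotient of that pair by any finite group of automorphisms.
\end{thmx}

For the second, call a rational polyhedral cone $P\subset\clMov(X/S)$ a \emph{covering cone} if its translates under $\PsAut(X/S,\Delta)$ contain all rational points of the interior of $\clMov(X/S)$. Call it \emph{effective} if $P\subset\Eff(X/S)$.

\begin{thmx}\label{thmC}
Let $f\colon(X,\Delta)\to S$ be a $K$-trivial fibration with $(X,\Delta)$ terminal. Suppose that for very general $s\in S$ the fibre $X_s$ is $\Q$-factorial and:
\begin{enumerate}
\item every klt pair $(X_s,\Delta_s+D)$ with $D\ge0$ has a good minimal model;
\item $(X_s,\Delta_s)$ has an effective covering cone.
\end{enumerate}
Then the conclusions of Theorem \ref{thmA} hold for $f$.
\end{thmx}

The proof in \cite{Fau26} has three main parts, and we shorten each of them.

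First, the passages to the quotient by $G$ and to the generic fibre rest there on Gachet's descent theorem, whose proof uses self-dual homogeneous cones, Jordan algebras and reflection groups. We replace it by Lemma \ref{lem:centralizer}. This lemma adapts the familiar fact that the centralizer of a finite subgroup of a cocompact group acts cocompactly on the fixed locus (compare \cite{Rua01}). Looijenga's Siegel property takes the place of compactness. For related descent results, see \cite{GLSW24} for faces of cones and \cite{BLL20} for K3 surfaces over non-closed fields.

Second, a polyhedral cone is lifted from the generic fibre by means of translations. This idea is due to Kawamata \cite{Kaw97} and Li \cite{Li23}, and we keep it. However, we only lift \emph{big} classes, for which the argument is linear algebra (Proposition \ref{prop:lift}). Looijenga's theorem then takes care of the boundary of the cone.

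Third, good minimal models on the fibre are obtained in \cite{Fau26} by analysing the MMP on products and the equivariant MMP. We use instead the criterion $\kappa=\kappa_\sigma$, which is insensitive to finite covers.

No result of \cite{Fau26,Gac25,Li23} is used. We rely on the cone conjecture for the three kinds of factors, on Looijenga's theorem, on standard results of the MMP, on Xu's theorem on $\Aut^0$, and on the Lang--N\'eron theorem. Each is stated where it is needed.

\subsection*{Organization}
Section \ref{sec:prel} contains the background and the centralizer lemma. Section \ref{sec:quot} proves Theorem \ref{thmB} and treats the generic fibre. Theorem \ref{thmC} is proved in Section \ref{sec:rel}, and Theorem \ref{thmA} in Section \ref{sec:main}.

\subsection*{Conventions}
A \emph{fibration} is a projective surjective morphism with connected fibres between normal quasi-projective complex varieties. Boundaries are effective $\R$-divisors. A \emph{$K$-trivial fibration} is a fibration $X\to S$ together with a $\Q$-factorial klt pair $(X,\Delta)$ such that $K_X+\Delta\equiv_S0$. We write $F=\C(S)$, and $X_\eta$ for the generic fibre.

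A \emph{Calabi--Yau pair over a field $k$} is a $\Q$-factorial klt pair $(Z,B)$ with $K_Z+B\equiv0$, where $Z$ is a normal integral projective $k$-scheme. We allow $H^0(Z,\cO_Z)$ to be larger than $k$, and pseudoautomorphisms are only required to be $k$-linear. Galois descent is then a special case of a finite quotient.

\section{Preliminaries}\label{sec:prel}

\subsection{Convex geometry}
Let $V$ be a finite-dimensional real vector space with a lattice. Let $C\subset V$ be an open convex cone containing no line, and let $C^+$ be the convex hull of $\overline C\cap V_\Q$.

\begin{thm}[Looijenga \cite{Loo14}]\label{thm:loo}
Let $\Gamma\subset\GL(V)$ preserve $C$ and the lattice, and let $P\subset\overline C$ be a rational polyhedral cone.
\begin{enumerate}
\item Only finitely many $\gamma\in\Gamma$ satisfy $\gamma P\cap P\cap C\neq\emptyset$.
\item If $\Gamma P\supset C\cap V_\Q$, then $C^+$ has a rational polyhedral fundamental domain and $\Gamma$ is finitely generated.
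\end{enumerate}
\end{thm}

Part (1) is the Siegel property \cite[Theorem 3.8]{Loo14}, applied to the faces of $P$ that meet $C$. Part (2) is \cite[4.1, 4.14 and 4.15]{Loo14}. The hypothesis there is $\Gamma P\supset C$. It follows from ours, because the Siegel property makes the translates of $P$ locally finite in $C$.

\begin{lem}\label{lem:centralizer}
Let a group $\Gamma$ act linearly on $V$, preserving $C$ and the lattice. Assume that the kernel $\Gamma_0$ of the action has an abelian subgroup $T$ of finite index, on which multiplication by any $n\ge1$ has finite kernel and cokernel. Let $H\subset\Gamma$ be a finite subgroup, and let $P\subset\overline C$ be a rational polyhedral cone.

Then there are $\gamma_1,\dots,\gamma_r\in\Gamma$ such that every translate $\gamma P$ containing an $H$-fixed point of $C$ has the form $z\gamma_iP$, with $z$ in the centralizer of $H$.
\end{lem}

\begin{proof}
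Let $m=[\Gamma_0:T]!$. The $m$-th powers of elements of $\Gamma_0$ generate a normal subgroup of $\Gamma$ lying between $mT$ and $T$. It inherits the hypotheses on $T$, so we may assume that $T$ is normal in $\Gamma$.

The group $H^1(H,T)$ is finite for any action of $H$ on $T$. Indeed, it is killed by $n=|H|$. On the other hand, multiplication by $n$ factors as
\[
H^1(H,T)\to H^1(H,nT)\to H^1(H,T),
\]
and the kernels of these two maps are quotients of the finite groups $H^1(H,T[n])$ and $H^0(H,T/nT)$.

Let $\Sigma$ be the set of $\gamma\in\Gamma$ such that $\gamma P$ contains an $H$-fixed point of $C$. For $\gamma\in\Sigma$, consider the homomorphism
\[
\iota_\gamma\colon H\to\Gamma,\qquad h\mapsto\gamma^{-1}h\gamma .
\]
Its image fixes a point of $P\cap C$. By Theorem \ref{thm:loo}(1), there are finitely many possibilities for $\iota_\gamma$ modulo $\Gamma_0$, hence also modulo $T$. The homomorphisms that agree modulo $T$ with a given $\iota$ are the maps $h\mapsto c(h)\iota(h)$, where $c$ is a $1$-cocycle with values in $T$. Cohomologous cocycles give $T$-conjugate homomorphisms. Therefore the $\iota_\gamma$ fall into finitely many $T$-conjugacy classes. Choose representatives $\iota_{\gamma_1},\dots,\iota_{\gamma_r}$.

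Given $\gamma\in\Sigma$, we have $\iota_{\gamma t}=\iota_{\gamma_i}$ for some $t\in T$ and some $i$. This says that $z=\gamma t\gamma_i^{-1}$ centralizes $H$. Finally, $\gamma P=\gamma tP=z\gamma_iP$.
\end{proof}

\subsection{Birational geometry}
We write $N^1(X/S)$ for the real vector space of numerical classes, with the lattice of classes of Weil divisors. A small $\Q$-factorial modification (SQM) over $S$ identifies these spaces, their lattices, and their effective and movable cones. The interior of the movable cone is
\[
\Mov^\circ(X/S)=\Amp(X/S)+\clMov(X/S).
\]
Hence $\Mov^\circ$ is preserved by finite pullback, by extension of the ground field, and by restriction to the generic fibre. Over a field, $\clMov$ contains no line.

An $\R$-Cartier divisor on a normal projective variety is \emph{abundant} if its invariant Iitaka dimension equals its numerical dimension $\kappa_\sigma$. Semiample divisors are abundant. Neither dimension changes under $\R$-linear equivalence, positive rescaling, pullback by a surjective morphism, or the addition of an effective exceptional divisor to a birational pullback \cite[Remark 2.8]{HH20}. The following criterion goes back to \cite{Lai11,GL13}.

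\begin{thm}[{\cite[Theorem 1.2 with $n=0$, Lemma 2.10, Theorem 1.7]{HH20}}]\label{thm:abundant}
Let $X\to S$ be a fibration, and let $(X,B)$ be a $\Q$-factorial klt pair with $K_X+B$ pseudoeffective over $S$. Then $(X,B)$ has a good minimal model over $S$ if and only if $K_{X_s}+B_s$ is abundant for very general $s$. In that case some $(K_X+B)$-MMP over $S$ ends with a good minimal model.
\end{thm}

We also use two standard facts about a $\Q$-factorial klt pair $(X,B)$ projective over $S$.
\begin{enumerate}
\item[(a)] Every $(K_X+B)$-negative extremal ray is spanned by a curve $\ell$ with $(K_X+B)\cdot\ell\ge-2\dim X$ \cite[Theorem 3.8.1]{BCHM10}. A Cartier divisor trivial on the ray is the pullback of a Cartier divisor under the contraction \cite[Theorem 3.25]{KM98}.
\item[(b)] The boundaries $B'$ supported on a fixed finite set of prime divisors, with $(X,B')$ log canonical and $K_X+B'$ nef over $S$, form a rational polytope. This is due to Shokurov; see \cite[Proposition 3.2]{Bir11}.
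\end{enumerate}
In a $K$-trivial fibration, $\Delta$ can be perturbed to a rational klt boundary with the same support, keeping $K_X+\Delta\equiv_S0$. So (b) shows that $P\cap\Nef(X/S)$ is rational polyhedral for every rational polyhedral cone $P\subset\Eff(X/S)$.

\section{Finite quotients and the generic fibre}\label{sec:quot}

In this section $k$ is a finitely generated extension of $\C$, possibly $\C$ itself.

\begin{lem}\label{lem:aut}
Let $(Z,B)$ be a Calabi--Yau pair over $k$. There is an abelian subgroup $T\subset\PsAut(Z,B)$ with the following properties.
\begin{enumerate}
\item $T$ is a subgroup of finite index in the kernel of the action on $N^1(Z)$. Multiplication by any $n\ge1$ on $T$ has finite kernel and cokernel.
\item For $L\in\Pic(Z)_\Q$, the map $T\to\Pic(Z)_\Q$, $t\mapsto t_*L-L$, is additive. If $L$ is big, its image spans the subspace of numerically trivial classes.
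\end{enumerate}
\end{lem}

\begin{proof}
Regard $Z$ as a geometrically integral variety over $k'=H^0(Z,\cO_Z)$. By Xu's theorem \cite[Theorem 4.5]{Xu20}, the identity component $\mathbf T$ of the automorphism group scheme of a klt Calabi--Yau pair is an abelian variety of dimension $h^1(Z,\cO_Z)$. (It depends only on the support of $B$, so we may take $B$ rational.) Set $T=\mathbf T(k')$.

(1) Since $\mathbf T$ is connected, $T$ acts trivially on $N^1(Z)$. Conversely, a pseudoautomorphism acting trivially fixes an ample class, so it is an automorphism. The $k'$-linear ones have finite index among these. They lie in a group scheme of finite type, because their graphs all have the same Hilbert polynomial. So $T$ has finite index in the kernel.

The group $T[n]$ is finite. The Lang--N\'eron theorem \cite[Theorem 2.1]{Con06} says that $T$ is finitely generated modulo the group of complex points of the $k'/\C$-trace of $\mathbf T$. That group is divisible, so $T/nT$ is finite.

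(2) We may assume that $L$ is a line bundle. The map $t\mapsto t_*L-L$ is a morphism of abelian varieties $\phi_L\colon\mathbf T\to\mathbf{Pic}^0(Z)$ preserving the origin, hence a homomorphism.

Let $L$ be big. Over $\overline{k'}$, the identity component of $\ker\phi_L$ is an abelian variety acting on each projective space $|mL|$. It acts trivially, as projective linear groups are affine. Some $|mL|$ defines a birational map, so this abelian variety is zero. Both $\mathbf T$ and $\mathbf{Pic}^0(Z)$ have dimension $h^1(Z,\cO_Z)$, so $\phi_L$ is an isogeny. It is therefore surjective on $k'$-points after tensoring with $\Q$. We conclude because $\Pic(Z)$ injects into $\mathbf{Pic}(Z)(k')$, and every numerically trivial line bundle has a multiple in $\mathbf{Pic}^0(Z)$.
\end{proof}

Let $H\subset\Aut(Z,B)$ be finite, with quotient map $\pi\colon Z\to Z'=Z/H$. The \emph{quotient pair} $(Z',B')$ is defined by $K_Z+B=\pi^*(K_{Z'}+B')$. It is again a Calabi--Yau pair over $k$.

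\begin{prop}\label{prop:quotient}
If $(Z,B)$ has a covering cone, then so does $(Z',B')$. The same holds for effective covering cones.
\end{prop}

\begin{proof}
The formula $\pi^*\pi_*=\sum_{h\in H}h_*$ shows that $\pi_*$ is defined on numerical classes. It preserves effective classes. It also preserves movable classes, since a general member of a linear system without fixed part contains none of the prime divisors lying over a given prime divisor of $Z'$.

Let $z\in\PsAut(Z,B)$ centralize $H$. It induces a birational self-map $z'$ of $Z'$ with $\pi z=z'\pi$. The prime divisors of $Z'$ are the $H$-orbits of prime divisors of $Z$. The map $z$ permutes these orbits, preserving ramification indices and coefficients in $B$. Thus $z'\in\PsAut(Z',B')$.

Let $P$ be a covering cone for $(Z,B)$. By Lemma \ref{lem:aut}(1), Lemma \ref{lem:centralizer} applies to $\Gamma=\PsAut(Z,B)$ and $C=\Mov^\circ(Z)$. Set
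\[
P'=\pi_*(\gamma_1P+\dots+\gamma_rP)\subset\clMov(Z').
\]
This cone is rational polyhedral, and it is effective if $P$ is. If $x\in\Mov^\circ(Z')$ is rational, then $\pi^*x$ is a rational $H$-fixed point of $C$. So $\pi^*x\in z\gamma_iP$ for some $i$ and some $z$ centralizing $H$. Pushing forward gives $|H|\,x\in z'P'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Over a field, Theorem \ref{thm:loo}(2) shows that the movable cone conjecture is equivalent to the existence of a covering cone. Apply Proposition \ref{prop:quotient}.
\end{proof}

\begin{cor}\label{cor:generic}
Let $(X,\Delta)\to S$ be a $K$-trivial fibration whose very general fibre is $\Q$-factorial and has an effective covering cone. Then $(X_\eta,\Delta_\eta)$ has an effective covering cone.
\end{cor}

\begin{proof}
We first compare with the geometric generic fibre, as in \cite[Lemma 2.1]{Via13}. The fibration and the components of $\Delta$ are defined over a countable algebraically closed field $k_0\subset\C$. Let $S_0$ be the resulting model of $S$. A very general $s\in S$ lies over the generic point of $S_0$. Then $\C$ and $\overline F$ are algebraically closed extensions of $k_0(S_0)$ of the same transcendence degree, so they are isomorphic over $k_0(S_0)$. This identifies $(X_s,\Delta_s)$ with $(X_{\overline F},\Delta_{\overline F})$. The latter is therefore $\Q$-factorial and has an effective covering cone $P$.

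By Theorem \ref{thm:loo}(2), the image of $\PsAut(X_{\overline F},\Delta_{\overline F})$ in $\GL(N^1(X_{\overline F}))$ is finitely generated. Choose a finite Galois extension $F'/F$ over which the following are defined: lifts of a finite set of generators, divisors spanning $N^1(X_{\overline F})$, and effective divisors spanning $P$.

Then $X_{F'}$ is $\Q$-factorial and $N^1(X_{F'})=N^1(X_{\overline F})$. The closed movable cones also agree, because the sum of the conjugates over $F'$ of a movable divisor is a movable divisor on $X_{F'}$ with proportional class. So $P$ is an effective covering cone for $(X_{F'},\Delta_{F'})$. View this as a Calabi--Yau pair over $F$, and apply Proposition \ref{prop:quotient} with $H=\Gal(F'/F)$.
\end{proof}

\section{From the generic fibre to the fibration}\label{sec:rel}

Throughout this section, $f\colon(X,\Delta)\to S$ satisfies the hypotheses of Theorem \ref{thmC}. We put
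\[
N=N^1(X/S),\qquad M=\clMov(X/S),\qquad \Gamma=\PsAut(X/S,\Delta).
\]
For an $\R$-divisor $D\ge0$, a \emph{$D$-MMP} is a $(K_X+\Delta+\epsilon D)$-MMP over $S$ with $0<\epsilon\ll1$. By hypothesis (1) and Theorem \ref{thm:abundant}, some $D$-MMP ends with a model on which $D$ is semiample over $S$. The same is true on any SQM of $X$, since a good minimal model for $X$ is also one for the SQM. The case $D=0$ shows that $K_X+\Delta\sim_{\R,S}0$.

\subsection{Lifting a covering cone}
For earlier forms of the next lemma, see \cite[Lemma 2.6]{Li23} and \cite[Lemma 4.5]{LZh26}.

\begin{lem}\label{lem:extend}
Every $g\in\PsAut(X_\eta,\Delta_\eta)$ extends to an element of $\Gamma$.
\end{lem}

\begin{proof}
View $g$ as a birational self-map of $X$ over $S$. Choose a resolution $p,q\colon Y\to X$ with $q=gp$, and write
\[
p^*(K_X+\Delta)=K_Y+\Delta_p,\qquad q^*(K_X+\Delta)=K_Y+\Delta_q .
\]
Since $K_X+\Delta\sim_{\R,S}0$, we have $\Delta_p-\Delta_q=\sum r_i\operatorname{div}(\varphi_i)$ for some rational functions $\varphi_i$. We may take the $r_i\in\R$ linearly independent over $\Q$. By the assumption on $g$, the divisor $p_*(\Delta_p-\Delta_q)$ is vertical. So the $\varphi_i$ have no zeros or poles on $X_\eta$, and they lie in $F$.

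Let $a(v)$ be the log discrepancy of a divisorial valuation $v$ with respect to $(X,\Delta)$. Then $a(gv)=a(v)+e(v)$, where $e(v)=\sum r_iv(\varphi_i)$. As $g$ fixes $F$, we have $e(gv)=e(v)$. Since the pair is klt,
\[
0<a(g^nv)=a(v)+n\,e(v)\qquad\text{for all }n\in\Z .
\]
Hence $e(v)=0$, and $g$ preserves log discrepancies. The pair is terminal, so the prime divisors of $X$ are exactly the $v$ with $a(v)\le1$. Their coefficients in $\Delta$ are $1-a(v)$. Thus $g\in\Gamma$.
\end{proof}

\begin{prop}\label{prop:lift}
There is a rational polyhedral cone $P\subset\Eff(X/S)$ such that $\Gamma P$ contains all rational points of $\Mov^\circ(X/S)$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:generic}, there are effective divisors $D_1,\dots,D_m$ on $X$ whose restrictions span a covering cone for $(X_\eta,\Delta_\eta)$. Let $T$ be the group given by Lemma \ref{lem:aut} for the generic fibre, written additively. By Lemma \ref{lem:extend}, it is a subgroup of $\Gamma$.

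Let $N_{\rm vert}\subset N$ be the span of the vertical divisors. It is contained in $\Eff(X/S)$, since a vertical divisor becomes effective after adding a suitable pullback from $S$. The space $E=(N/N_{\rm vert})_\Q$ is a $\Gamma$-equivariant quotient of $\Pic(X_\eta)_\Q$.

Write the action of $t\in T$ on $E$ as $1+u_t$. Lemma \ref{lem:aut}(2) gives $u_{t+t'}=u_t+u_{t'}$, and hence $u_tu_{t'}=0$. Choose $t_1,\dots,t_l\in T$ such that the $u_{t_j}$ span the same subspace of $\operatorname{End}(E)$ as all the $u_t$. For $J\subset\{1,\dots,l\}$ put $t_J=\sum_{j\in J}t_j$, and set
\[
P=N_{\rm vert}+\sum_{i,J}\R_{\ge0}\,[(t_J)_*D_i].
\]

Let $D$ be a $\Q$-divisor with class in $\Mov^\circ(X/S)$. Its restriction $D_\eta$ has class in $\Mov^\circ(X_\eta)$, and in particular it is big. After applying an element of $\Gamma$, we may assume that $D_\eta\equiv L_\eta$, where $L=\sum a_iD_i$ with $a_i\in\Q_{\ge0}$. By Lemma \ref{lem:aut}(2), there are $c_j\in\Q$ such that
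\[
D=\Big(1+\sum_jc_ju_{t_j}\Big)L\qquad\text{in }E .
\]
Applying $-\sum\lfloor c_j\rfloor t_j\in T$ replaces each $c_j$ by its fractional part, so we may assume that $0\le c_j<1$. Then $D$ is a convex combination, in $E$, of the classes $(1+\sum_{j\in J}u_{t_j})L=(t_J)_*L$. Hence $[D]\in P$.
\end{proof}

\subsection{Chambers}
A \emph{chamber} is the cone $\Amp(X'/S)\subset N$ of an SQM $X\dashrightarrow X'$ over $S$. Any rational class in a chamber recovers $X'$ as a relative $\operatorname{Proj}$. So distinct chambers are disjoint. Since they are open, no chamber meets the closure of another.

If $[D]\in M$, then a $D$-MMP contracts no divisor. Indeed, the exceptional divisor of a divisorial step is covered by curves in the contracted ray, and movable classes are non-negative on such a ray. So every effective class in $M$ is semiample on some SQM.

The next statement is a case of Shokurov's geography of models; compare \cite[Lemma 7.1]{BCHM10} and \cite{LZ22,HPX24}. We include a proof, based on the argument with lengths of extremal rays in \cite[Proposition 3.2]{Bir11}.

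\begin{prop}\label{prop:chambers}
A rational polyhedral cone $P\subset\Eff(X/S)$ meets only finitely many chambers. If its interior meets $\Mov^\circ(X/S)$, then $P\cap M$ is rational polyhedral.
\end{prop}

\begin{proof}
We show by induction on the dimension that a polytope $\Theta$ of effective $\R$-divisors meets only finitely many chambers. This is clear for a point. By compactness it suffices to work near a given $D_0\in\Theta$, and we may assume that $[D_0]\in M$.

Replace $X$ by an SQM on which $D_0$ is semiample. Rescale $\Theta$ so that $(X,\Delta+D)$ is klt for all $D\in\Theta$. Write $D_0\equiv_S\sum r_jL_j$, with $r_j>0$ and $L_j$ Cartier and nef over $S$. Fix $\tau\in(0,1)$ such that $(1-\tau)r_j>2\tau\dim X$ for all $j$.

Given $D\in\Theta$, put $D_t=(1-t)D_0+tD$ and run a terminating $D_\tau$-MMP. The first ray is $D$-negative, so by (a) it is spanned by a curve $\ell$ with $D\cdot\ell\ge-2\dim X$. The inequality $D_\tau\cdot\ell<0$ then forces $L_j\cdot\ell=0$ for all $j$. Hence this is a step of a $D_t$-MMP for every $0<t\le1$. After it, $(X,\Delta+D)$ is still klt, and the $L_j$ are still Cartier and nef. The same argument therefore applies at each step. We reach a model $X'$ on which both $D_0$ and $D_\tau$ are nef.

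Suppose that $D_t$ lies in a chamber for some $0<t\le\tau$. Then no divisor was contracted, and the chamber is $\Amp(X'/S)$. It contains $D_{\tau/2}$, by convexity. So every chamber meeting the neighbourhood $(1-\tau)D_0+\tau\Theta$ of $D_0$ in $\Theta$ either contains $D_0$ or meets the set $\{D_{\tau/2}\mid D\in\partial\Theta\}$. This set is a finite union of polytopes of smaller dimension, which completes the induction.

For the second claim, note that $P^\circ\cap\Mov^\circ(X/S)$ is dense in $P\cap M$. Each of its points is nef on some SQM, and the chamber of that SQM meets $P$. Thus $P\cap M$ is a finite union of cones $P\cap\Nef(X'/S)$, which are rational polyhedral by (b). Being convex, it is rational polyhedral.
\end{proof}

The last ingredient is also known; compare \cite[Proposition 3.8]{Li23}.

\begin{lem}\label{lem:rational}
The linear subspace $U=M\cap(-M)$ is defined over $\Q$.
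\end{lem}

\begin{proof}
Let $U'$ be the smallest rational subspace containing $U$. Restriction to $X_\eta$ kills $U$, because $\clMov(X_\eta)$ contains no line. So it kills $U'$.

Let $a$ be a relatively ample class and let $u\in U'$. The segment $[a,a+u]$ consists of classes that are ample on $X_\eta$, so it lies in the interior of $\Eff(X/S)$. It therefore lies in the interior of a rational polyhedral cone $P\subset\Eff(X/S)$.

Suppose that the segment meets $\partial M$ at a point $y$. Near $y$, the cone $M$ agrees with the rational polyhedral cone $P\cap M$. So there is a nonzero rational linear form $\lambda$ with $\lambda\ge0$ on $M$ and $\lambda(y)=0$. It vanishes on $U$, hence on $U'$. This gives $\lambda(a)=0$, which is impossible since $a$ is interior to $M$. Thus $a+U'\subset M$, and letting $a$ tend to $0$ gives $U'=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
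Take $P$ as in Proposition \ref{prop:lift}, and enlarge it by a basis of $N$ consisting of rational ample classes. By Proposition \ref{prop:chambers}, $Q=P\cap M$ is a covering cone for $(X/S,\Delta)$.

Let $\rho\colon N\to N/U$ be the projection, which is rational by Lemma \ref{lem:rational}. The cone $C=\rho(\Mov^\circ(X/S))$ is open and contains no line. Since $M+U=M$, we have
\[
\Mov^\circ(X/S)=\rho^{-1}(C),\qquad \Mov^+(X/S)=\rho^{-1}(C^+).
\]
The translates of $\rho(Q)$ contain all rational points of $C$. Theorem \ref{thm:loo}(2) gives a rational polyhedral fundamental domain for $C^+$ under the image of $\Gamma$ in $\GL(N/U)$. Its preimage $\Pi$ is rational polyhedral, and $\Gamma\Pi=\Mov^+(X/S)$. If $\gamma\in\Gamma$ acts trivially on $N/U$, then $\gamma\Pi=\Pi$. Otherwise $\gamma\Pi\cap\Pi^\circ=\emptyset$. So $\Pi$ is a weak fundamental domain, and it is a fundamental domain when $U=0$.

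Finally, let $\phi\colon X\dashrightarrow X'$ be a minimal model of $(X,\Delta)$ over $S$. Since $K_X+\Delta\sim_{\R,S}0$, the map $\phi$ preserves all discrepancies. By definition, it must strictly increase the discrepancy of any divisor it contracts, so it is an SQM. Its chamber contains a rational point of $\Mov^\circ(X/S)$. After composing $\phi$ with an element of $\Gamma$, we may thus assume that this chamber meets $P$. By Proposition \ref{prop:chambers}, this leaves finitely many possibilities for $(X',\phi_*\Delta)$ over $S$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thmA}]
We check the hypotheses of Theorem \ref{thmC}. Denote the factors of $(W,\Delta_W)$ by $(W_\alpha,B_\alpha)$, the projections by $p_\alpha$, and the quotient map by $\pi\colon W\to X_s$. Each $K_{W_\alpha}+B_\alpha$ is $\R$-linearly trivial. Hence so are $K_W+\Delta_W$ and $K_{X_s}+\Delta_s$.

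\smallskip
\emph{Step 1. Divisors on $W$.}
The factors have rational singularities, and all except $A$ have $h^1(\cO)=0$. So the Picard group of a product of resolutions of the $W_\alpha$ is the sum of their Picard groups \cite[Exercise III.12.6]{Har77}. It follows that every Weil divisor $D$ on $W$ satisfies
\begin{equation}\label{eq:split}
D\sim\sum_\alpha p_\alpha^*D_\alpha
\end{equation}
for some Weil divisors $D_\alpha$ on the factors. In particular $W$ is $\Q$-factorial, and so is $X_s$. Also, $(W,\Delta_W)$ is klt, as one sees on a product of log resolutions.

We may take $D_\alpha$ to be the restriction of $D$ to a general slice $W_\alpha\times\{\mathrm{pt}\}$. It is then effective, or movable, whenever $D$ is. Hence
\[
N^1(W)=\bigoplus_\alpha N^1(W_\alpha),\qquad \clMov(W)=\bigoplus_\alpha\clMov(W_\alpha).
\]

\smallskip
\emph{Step 2. Good minimal models.}
By Theorem \ref{thm:abundant}, it suffices to show that every effective $\R$-divisor $D$ on $X_s$ is abundant, or equivalently that $\pi^*D$ is. By \eqref{eq:split}, $\pi^*D\sim_\R\sum p_\alpha^*D_\alpha$ with $D_\alpha\ge0$.

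For small $\epsilon>0$, each pair $(W_\alpha,B_\alpha+\epsilon D_\alpha)$ has a good minimal model $W'_\alpha$. For $A$ this holds because effective divisors are semiample. For the $Y_i$ it is assumed, and for the $S_j$ it is the MMP and abundance for klt surfaces \cite{Fuj12}. On a common resolution $q_\alpha,r_\alpha$ of $W_\alpha$ and $W'_\alpha$, we thus have
\[
q_\alpha^*D_\alpha=r_\alpha^*D'_\alpha+E_\alpha,
\]
with $D'_\alpha$ semiample and $E_\alpha$ effective and $r_\alpha$-exceptional. Taking products gives $q^*\pi^*D\sim_\R r^*D'+E$, with $D'$ semiample on $\prod W'_\alpha$ and $E$ effective and $r$-exceptional. So $\pi^*D$ is abundant.

\smallskip
\emph{Step 3. An effective covering cone.}
There is a rational polyhedral fundamental domain for each of the following actions:
\begin{itemize}
\item $\Aut(A)$ on $\Nef(A)\cap\Eff(A)$, by \cite[Theorem 0.1]{PS12};
\item $\Aut(S_j,\Delta_j)$ on $\Nef(S_j)\cap\Eff(S_j)$, by \cite[Theorem 4.1]{Tot10};
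\item $\operatorname{Bir}(Y_i)=\PsAut(Y_i)$ on $\Mov^+(Y_i)$, by \cite[Theorem 1.2]{LMP24}.
\end{itemize}
On $A$ and on the $S_j$ we have $\clMov=\Nef$, and $\Mov^+(Y_i)\subset\Eff(Y_i)$ by assumption. So all these domains are effective covering cones. By Step 1, their direct sum is an effective covering cone for $(W,\Delta_W)$. Proposition \ref{prop:quotient} then provides one for $(X_s,\Delta_s)$, and Theorem \ref{thmC} applies.
\end{proof}

\end{document}
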